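\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Local indices and Bott periodicity]{Local indices and Bott periodicity on Hamiltonian $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a torus $G$ acts on a compact symplectic manifold $M$, the action being Hamiltonian with isolated fixed points. Guillemin and Kogan attached a local index $I_p:K_G(M)\to R(G)$ to each fixed point and proved that the equations $I_q(\tau_p)=\delta_{pq}$ single out a triangular basis of $K_G(M)$. We give a short proof of their theorem. On classes compactly supported in the stable manifold of $p$, the map $I_p$ is the Bott isomorphism. It therefore splits the exact sequence for attaching that stable manifold, and the theorem follows by induction. The proof needs no Euler classes, no localization formula and no rearrangement of critical values.
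\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
\label{sec:intro}

Consider a Hamiltonian action of a torus $G$ on a compact symplectic manifold $(M,\omega)$ with finitely many fixed points. Fix a circle $T\subset G$ with $M^T=M^G$ and an arbitrary $G$-invariant Riemannian metric. The moment map $\phi$ of $T$ is an invariant Morse function with critical set $M^G$. Write $x\mapsto x_s$ for the flow of $\nabla\phi$. The stable manifold $S_p$ and the unstable manifold $U_p$ of $p\in M^G$ consist of the points with $x_s\to p$ as $s\to+\infty$ and as $s\to-\infty$ respectively. Let $p\le q$ be the transitive closure of the relation $q\in\overline{U_p}$ on $M^G$, and put
$$
W_p=\bigcup_{q\ge p}U_q.
$$

The closure of $U_p$ may be singular, and it has no evident Thom class in $K_G(M)$. Guillemin and Kogan \cite{GK} found a substitute by means of \emph{local indices}, which are defined as follows. For small $\e>0$ set
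\begin{align*}
\tilde S_\e&=\{x\in S_p:\ \phi(x)\ge\phi(p)-\e\},\\
Z&=\{(x,y)\in S_p\times\CC:\ \phi(x)-|y|^2=\phi(p)-\e\},
\end{align*}
and let $G\times T$ act on $Z$ by $(g,t)(x,y)=(gtx,t^{-1}y)$. The compact orbifold $S_\e=Z/T$ is the symplectic cut \cite{Lerman} of $S_p$, and $K_G(S_\e)$ means $K_{G\times T}(Z)$. The projection $\pi:Z\to\tilde S_\e$ is equivariant along the homomorphism $(g,t)\mapsto gt$. So we may put
\begin{equation}
\label{eq:def}
\kappa_\e(a)=\pi^*\big(a|_{\tilde S_\e}\big)\in K_G(S_\e),\qquad
I_p(a)=\ind^{S_\e}\kappa_\e(a)\in R(G),
\end{equation}
where $\ind^{S_\e}$ is the pushforward to $K_G(\pt)=R(G)$. (In \cite[Section~5]{GK} the same class $\kappa_\e(a)$ is written as the image of $a|_{S_p}\otimes1$ under the Kirwan map.) The purpose of this paper is to give a short proof of the main result of \cite{GK}.

\begin{theorem}[Guillemin--Kogan]
\label{thm:main}
For each $p\in M^G$ exactly one class $\tau_p\in K_G(M)$ satisfies the following conditions:
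\begin{enumerate}
\item[(i)] $I_p(\tau_p)=1$;
\item[(ii)] $I_q(\tau_p)=0$ for every fixed point $q\ne p$;
\item[(iii)] $\tau_p|_q=0$ for every fixed point $q\notin W_p$.
\end{enumerate}
These classes form a basis of the $R(G)$-module $K_G(M)$.
\end{theorem}

The proof also gives \cite[Corollary~1.1]{GK}.

\begin{cor}
\label{cor:main}
The map $\II=(I_p)_{p\in M^G}:K_G(M)\to K_G(M^G)$ is bijective and $R(G/T)$-linear.
\end{cor}

Let us describe the original argument, which is the only one we know of in this generality. It first uses the fact that the Euler class $\Lambda_p^-$ of $T_pS_p$ is not a zero divisor to prove that $K_G(M)$ injects into $K_G(M^G)$. Next it shows that $a|_p=I_p(a)\Lambda_p^-$ whenever $a$ vanishes at all $q<p$. This is the hard step. It takes the Atiyah--Segal localization formula on the orbifold $S_\e$, whose fixed points need not be isolated, and an equivariant version of the theorem on rearranging the critical values of a Morse function. The $\tau_p$ are then obtained by correcting preliminary classes one fixed point at a time. Support, uniqueness, spanning and independence are each checked separately. The variant for toric manifolds due to Pabiniak and Sabatini \cite{PS} likewise starts from injectivity and from preliminary classes with prescribed restrictions.

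We replace these steps by one observation: \emph{on classes with compact support in $S_p$ the local index is the Bott isomorphism.} Such a class can be concentrated near $p$, and there the cut does not change $S_p$ at all. Hence, when $M$ is assembled from its stable manifolds, $I_p$ is a splitting of the exact sequence for attaching $S_p$. We never have to compute an index at an orbifold singularity, or to compare local indices with restrictions to fixed points.

\begin{remark}
Working one stratum at a time is a classical method. See Atiyah and Bott \cite{AB}, the cellular fibration lemma in \cite[Section~5.5]{CG}, and, closest to our setting, Harada, Henriques and Holm \cite{HHH}. The last paper treats cells indexed by a partially ordered set. It obtains short exact sequences from Euler classes, and refers to \cite{GK} for canonical K-theory generators of symplectic manifolds. The broken flow line argument in Lemma~\ref{lem:compact} is also standard. What we add is the use of $I_p$ itself as the splitting.
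\end{remark}

The paper is arranged as follows. In Section~\ref{sec:morse} we state the observation above as Lemma~\ref{lem:local} and derive Theorem~\ref{thm:main} from it. In Section~\ref{sec:local} we prove that lemma, using Bott periodicity and the excision property of the index. Section~\ref{sec:example} contains an example, which is not needed for the proof.

\section{Stable manifolds and equivariant K-theory.}
\label{sec:morse}

We use the following facts about the gradient flow of a Morse function on a closed manifold, which hold for every metric \cite[Section~2]{Weber}. Each flow line converges to a critical point at either end. The sets $S_p$ and $U_p$ are embedded submanifolds, and the Hessian is negative definite on $T_pS_p$ and positive definite on $T_pU_p$.

We begin by describing $S_p$. Let $V=T_pS_p$, and let $\xi$ be the infinitesimal generator of $T$. Up to sign the Hessian on $V$ is $v\mapsto\omega(\xi v,v)$. It is definite and $\xi V\subset V$, so $\omega$ is nondegenerate on $V$. By the equivariant Darboux theorem \cite[Section~22]{GS}, a neighborhood of $p$ in $S_p$ is equivariantly symplectomorphic to a neighborhood of $0$ in $V$. In this chart $\phi=\phi(p)-Q$, where $Q$ is a positive definite quadratic form. We take $\e$ so small that the closure of the ellipsoid
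$$
D=\{v\in V:\ Q(v)<\e\}
$$
lies in the chart, and regard $D$ as an open subset of both $V$ and $S_p$.

A flow line in $S_p-\{p\}$ runs from another critical point to $p$, so it meets $\partial D$. It does so only once, and transversally, because $\phi$ is constant on $\partial D$ and has positive derivative along the line. Using flow lines in $S_p$ and rays in $V$, we get equivariant identifications
\begin{equation}
\label{eq:model}
\tilde S_\e=\overline D,\qquad S_p-D\;\cong\;\partial D\times[0,\infty)\;\cong\;V-D.
\end{equation}
(If $V=0$, then $D=S_p=\{p\}$ and $\partial D$ is empty.)

The same reasoning for $-\phi$ shows that $\{x\in U_p:\phi(x)\le\phi(p)+\e\}$ is compact for small $\e$. Thus $\phi\ge\phi(p)+\e$ on $\overline{U_p}-U_p$, and
\begin{equation}
\label{eq:order}
p\le q,\ p\neq q\quad\Longrightarrow\quad\phi(p)<\phi(q).
\end{equation}

Call $A\subset M^G$ a \emph{lower set} if $r\le q\in A$ implies $r\in A$, and put
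$$
X_A=\bigcup_{q\in A}S_q.
$$

\begin{lemma}
\label{lem:compact}
If $A$ is a lower set, then $X_A$ is compact.
\end{lemma}

\begin{proof}
The closure $C$ of $X_A$ is invariant under the flow, so each of its points flows to a critical point in $C$. It is therefore enough to show that all critical points in $C$ belong to $A$. Suppose not, and choose a critical point $r\in C-A$ with $\phi(r)$ as large as possible.

Let $N$ be a closed ball around $r$ containing no other critical point, and take points $x^n\in X_A$ in its interior with $x^n\to r$. Since $r\notin A$, the forward flow line of $x^n$ leaves $N$. Say it first reaches $\partial N$ at time $s_n$, at the point $y^n$. Then $s_n\to\infty$, because $r$ is stationary. A limit point $y\in C\cap\partial N$ of the $y^n$ thus has its whole backward flow line in $N$, so $y\in U_r-\{r\}$. Its forward limit $r'$ lies in $C\cap\overline{U_r}$ and has $\phi(r')>\phi(r)$. By the choice of $r$ we have $r'\in A$. But $r\le r'$, so $r\in A$, a contradiction.
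\end{proof}

For a locally compact $G$-space $X$, let $K^*_{G,c}(X)$ denote its $\ZZ/2$-graded K-theory with compact supports \cite{Segal}. This is $K_G^*(X)$ when $X$ is compact, and we omit the degree when it is zero. An invariant open subset $O\subset X$ gives an exact sequence of $R(G)$-modules
\begin{equation}
\label{eq:les}
\cdots\to K^i_{G,c}(O)\xrightarrow{\,j_X\,}K^i_{G,c}(X)\to K^i_{G,c}(X-O)\to K^{i+1}_{G,c}(O)\to\cdots.
\end{equation}
Here $j_X$ is extension by zero. It is natural: if $f:X'\to X$ is proper and equivariant, then $f^*j_Xb$ is the extension by zero of the class $f^*b$ on $f^{-1}(O)$.

Definition~\eqref{eq:def} involves only the restriction of $a$ to the compact set $\tilde S_\e$. So it defines an additive map $I_p:K_{G,c}(X)\to R(G)$ for every locally compact invariant set $X$ with $S_p\subset X\subset M$. These maps are compatible with restriction and with extension by zero. The next lemma will be proved in Section~\ref{sec:local}.

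\begin{lemma}
\label{lem:local}
We have $K^1_{G,c}(S_p)=0$, and $I_p:K_{G,c}(S_p)\to R(G)$ is an isomorphism of $R(G)$-modules.
\end{lemma}

\begin{lemma}
\label{lem:induction}
For every lower set $A$ the additive map
$$
\II_A=(I_q)_{q\in A}:K_G(X_A)\to R(G)^A
$$
is bijective. The preimages $\tau^A_q$, $q\in A$, of the standard basis vectors form an $R(G)$-basis of $K_G(X_A)$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, starting from the empty set. Choose $p\in A$ with $\phi(p)$ maximal. By~\eqref{eq:order}, $B=A-\{p\}$ is a lower set. By Lemma~\ref{lem:compact} both $X_A$ and $X_B$ are compact, and their difference is $S_p$. Consider the sequence of $R(G)$-modules
\begin{equation}
\label{eq:ses}
0\to K_{G,c}(S_p)\xrightarrow{\ j\ }K_G(X_A)\xrightarrow{\ \rho\ }K_G(X_B)\to0
\end{equation}
taken from~\eqref{eq:les}. It is exact by Lemma~\ref{lem:local}: on the right because $K^1_{G,c}(S_p)=0$, and on the left because $I_p\circ j$ is bijective. The latter fact also says that $I_p$ splits~\eqref{eq:ses} as a sequence of abelian groups. That is,
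$$
(I_p,\rho):K_G(X_A)\to R(G)\oplus K_G(X_B)
$$
is bijective. Hence $\II_A=(I_p,\II_B\circ\rho)$ is bijective.

This formula for $\II_A$ shows that $\rho(\tau^A_q)=\tau^B_q$ for $q\in B$, and these classes form a basis of $K_G(X_B)$ by induction. It also shows that $\tau^A_p=j(u)$, where $u\in K_{G,c}(S_p)$ is the class with $I_p(u)=1$. By Lemma~\ref{lem:local}, $u$ is a basis of $K_{G,c}(S_p)$. So by~\eqref{eq:ses} the $\tau^A_q$, $q\in A$, form a basis of $K_G(X_A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=M^G$ in Lemma~\ref{lem:induction}, so that $X_A=M$. We find that (i) and (ii) have exactly one solution $\tau_p$, and that these solutions form a basis.

For (iii) take the lower set $A=\{q:q\not\ge p\}$. By (ii) the restriction of $\tau_p$ to $X_A$ lies in the kernel of $\II_A$, so it is zero. Every fixed point outside $W_p$ belongs to $A$, and hence to $X_A$.
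\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Bijectivity is the case $A=M^G$ of Lemma~\ref{lem:induction}. A character $\chi$ of $G/T$ satisfies $\chi(gt)=\chi(g)$, so $\kappa_\e(\chi a)=\chi\kappa_\e(a)$. Since $\ind^{S_\e}$ is $R(G)$-linear, $I_p(\chi a)=\chi I_p(a)$.
\end{proof}

\section{Local indices of compactly supported classes.}
\label{sec:local}

In this section we prove Lemma~\ref{lem:local}. We first state the two classical results that we need. Thom classes and pushforwards are formed, as usual, with invariant almost complex structures compatible with the symplectic forms. Any two such structures are homotopic, so the choice does not matter. In particular $V=T_pS_p$ is a complex representation of $G$.

\smallskip
\noindent\emph{Bott periodicity} \cite{AtiyahBP,Segal}. For a complex representation $V$, multiplication by the Thom class is an isomorphism $K^*_G(\pt)\to K^*_{G,c}(V)$. Thus $K^1_{G,c}(V)=0$, and the inverse map in degree zero is an $R(G)$-module isomorphism
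$$
\beta:K_{G,c}(V)\to R(G).
$$
The pushforward $\ind^O:K_{G,c}(O)\to R(G)$ of a manifold $O$ is defined by embedding $O$ in a representation, applying the Thom isomorphism of the normal bundle, extending by zero and applying $\beta$ (see \cite[Section~3]{AS}). For an invariant open set $O\subset V$ the normal bundle is zero, so
\begin{equation}
\label{eq:normal}
\ind^O=\beta\circ j_V.
\end{equation}

\noindent\emph{Excision.} Let $X=Z/T$ be a compact symplectic $G$-orbifold, presented by an action of $G\times T$ on a manifold $Z$ with $T$ acting locally freely. Let $Z^\circ\subset Z$ be an invariant open set on which $T$ acts freely. Then $O=Z^\circ/T$ is a manifold, pullback identifies $K_{G,c}(O)$ with $K_{G\times T,c}(Z^\circ)$, and
\begin{equation}
\label{eq:excision}
\ind^X\circ j_X=\ind^O.
\end{equation}
The orbifold index \cite{Kawasaki} is the $T$-invariant part of the index of a transversally elliptic symbol on $Z$, and~\eqref{eq:excision} expresses the excision and free action properties of that index \cite[Lecture~3]{AtiyahTE}; see also \cite[Section~3]{Paradan}.

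\begin{proof}[Proof of Lemma~\ref{lem:local}]
The one-point compactification of $\partial D\times[0,\infty)$ is a cone, which contracts equivariantly to the point at infinity. Hence, by~\eqref{eq:model}, the groups $K^*_{G,c}$ of $S_p-D$ and of $V-D$ vanish. By~\eqref{eq:les}, extension by zero gives isomorphisms of $R(G)$-modules
\begin{equation}
\label{eq:shrink}
K^*_{G,c}(S_p)\xleftarrow{\ j_{S_p}\ }K^*_{G,c}(D)\xrightarrow{\ j_V\ }K^*_{G,c}(V).
\end{equation}
In particular $K^1_{G,c}(S_p)=0$.

The ellipsoid $D$ is an open subset of $S_\e$ as well. Indeed, $Z^\circ=\pi^{-1}(D)$ is the part of $Z$ where $y\ne0$. There $T$ acts freely, and each orbit contains exactly one point with $y>0$. So the $G$-equivariant section
$$
\sigma:D\to Z^\circ,\qquad \sigma(x)=\big(x,\sqrt{\e-Q(x)}\,\big),
$$
identifies $D$ with $Z^\circ/T$. This identification is symplectic, because the second component of $\sigma$ is real and so pulls the area form of $\CC$ back to zero. The corresponding isomorphism $K_{G\times T,c}(Z^\circ)\to K_{G,c}(D)$ is $\sigma^*$.

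Let $b\in K_{G,c}(D)$. By naturality, $\kappa_\e(j_{S_p}b)$ is the extension by zero of the class $\pi^*b$ on $Z^\circ$. Since $\pi\circ\sigma$ is the identity, $\sigma^*\pi^*b=b$. Therefore $\kappa_\e(j_{S_p}b)=j_{S_\e}b$, and~\eqref{eq:excision} and~\eqref{eq:normal} give
$$
I_p(j_{S_p}b)=\ind^{S_\e}(j_{S_\e}b)=\ind^D(b)=\beta(j_Vb).
$$
So on $K_{G,c}(S_p)$ we have $I_p=\beta\circ j_V\circ j_{S_p}^{-1}$, a composition of $R(G)$-module isomorphisms.
\end{proof}

\begin{remark}
In \cite[Section~7]{GK} the cut at $p$ is also allowed to be made with another circle $T_p\subset G$, whose moment map on $S_p$ has a nondegenerate maximum at $p$. This replaces $D$ by another small ellipsoid $D'\subset D$. Extension by zero from $D'$ to $D$ is an isomorphism, since extension from either set to $V$ is one. So~\eqref{eq:shrink} and the rest of the proof hold with $D'$ and $T_p$ in place of $D$ and $T$. Theorem~\ref{thm:main} follows for these local indices too.
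\end{remark}

\section{Example: the two-sphere.}
\label{sec:example}

The map $I_p$ is $R(G)$-linear on $K_{G,c}(S_p)$ but in general not on $K_G(M)$. This is why we used it only to split~\eqref{eq:ses} additively. The simplest example shows both phenomena.

Let $G=T$ rotate $M=S^2$ with speed one, and let $p$ and $q$ be the minimum and maximum of $\phi$. Write $R(G)=\ZZ[z,z^{-1}]$, with $z$ chosen so that the Thom class of $T_qM$ restricts to $1-z^{-1}$ at the origin. Since $S_p$ is a point, $I_p(a)=a|_p$.

Put $f(z)=a|_q$. The cut at $q$ is again a sphere, and $\kappa_\e(a)$ restricts to $f(z)$ at $q$ and to the rank $f(1)$ at the opposite pole. The fixed point formula on this sphere gives
$$
I_q(a)=\frac{f(z)}{1-z^{-1}}+\frac{f(1)}{1-z}.
$$
Thus $I_q(1)=1$ while $I_q(z^{-1})=0$, and $I_q$ is not $R(G)$-linear. However, a class compactly supported in $S_q=M-\{p\}$ has rank zero. For such classes the second term drops out and $I_q$ is linear, as Lemma~\ref{lem:local} asserts. Solving (i) and (ii), we find that the restrictions of $\tau_p$ and $\tau_q$ to $(p,q)$ are $(1,z^{-1})$ and $(0,1-z^{-1})$ respectively.

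\end{document}
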